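# Bistable travelling waves for a delayed reaction–diffusion equation: existence for every birth function, and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfaro, Ducrot and Giletti constructed a bistable travelling wave for $u_t=u_{xx}-u+f(u(t-\tau,x))$ with non-monotone $f$, assuming an integral inequality and a restriction on overcompensation. We remove both assumptions: a wave exists for every continuous nonnegative bistable $f$ and every delay. The population behind the front stays uniformly above the Allee threshold, even if $f$ maps large densities below that threshold. For a class of unimodal $f$ that allows oscillating waves, we also prove that the wave is unique and that its speed decreases strictly with the delay.

## 1. Introduction and results

Consider
$$u_t=u_{xx}-u+f(u(t-\tau,x)),\qquad x\in\mathbb R,\quad \tau>0,\tag{1}$$
under the following bistability assumption.

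**(B)** The function $f:[0,\infty)\to[0,\infty)$ is continuous. For some $\theta\in(0,1)$, the function $F(u):=f(u)-u$ is negative on $(0,\theta)\cup(1,\infty)$ and positive on $(\theta,1)$.

Put $M=\max_{[0,1]}f\ge1$ and $I=\int_0^1F$. The function $u=U(x+ct)$ solves (1) if
$$U''(x)=cU'(x)+U(x)-f(U(x-h)),\tag{2}$$
where $h=c\tau$. Following [1], a *bistable wave* is a pair $(c,U)$ in which $U$ is a bounded positive $C^2$ solution of (2) on $\mathbb R$ with
$$U(-\infty)=0,\qquad \liminf_{x\to+\infty}U(x)>\theta .$$

### Previous results

For nondecreasing $f$, under the usual smoothness and nondegeneracy conditions, existence, uniqueness and stability are known from Schaaf [5], Smith and Zhao [6], and Fang and Zhao [3]. The recent age-structured extension by Griette, Herrera and Kang [4] also assumes monotonicity. For non-monotone $f$, the best results I know are the following.

* **Alfaro, Ducrot and Giletti** [1, Theorem 2.3] obtain a bistable wave with $c>0$ for every $\tau$. They assume (B), $f\in C^{1,\gamma}$, and
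$$\text{(H1)}\quad I>0,\qquad\qquad \text{(H2)}\quad f>\theta\ \text{ on }(\theta,M].$$
They also show that the wave need not converge to $1$.

* **Trofimchuk and Volpert** [7, Theorems 2.1 and 2.2 in the arXiv version] treat $f\in C^{1,\gamma}$ with $0<f'(0)<1$ and a single critical point, lying in $(\theta,1)$. If $I<0$, they obtain a monotone wave with $c<0$ for every $\tau$. If $I>0$ and $f'(1)=\min_{[0,1]}f'$, they obtain monotone waves on a maximal interval of delays.

The authors of [7] remark that "practically nothing is known about the uniqueness of bistable wavefronts in the non-monotone case". Their analysis of an explicit piecewise linear model suggests uniqueness, and that the speed decreases with $\tau$.

### New results

For $m\in[\theta,1]$ set
$$S(m)=\frac1{m^2}\int_m^1f(u)\,du .$$
This function decreases strictly to $S(1)=0$. Define $m_*\in(\theta,1)$ by $S(m_*)=\frac23S(\theta)$.

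**Theorem 1.** *Assume only* (B). *For every $\tau>0$ there is a bistable wave $(c,U)$ such that $\operatorname{sign}c=\operatorname{sign}I$, $U<\theta$ on $(-\infty,0)$, and $U>\theta$ on $(0,\infty)$. Moreover:*

*(a) If $I>0$, then $U<M$, $U'>0$ on $(-\infty,c\tau]$, and*
$$\liminf_{x\to+\infty}U(x)\ge m_*,\qquad c\le\sqrt{2S(\theta)},\qquad c\tau\le\tfrac12+\log(1+S(\theta)).$$

*(b) If $I\le0$, then $U\le1$, $U$ is nondecreasing on $[c\tau,\infty)$, and $U(+\infty)=1$. In this case no bistable wave has positive speed.*

Thus (H1), (H2) and smoothness can all be dropped from the existence theorem of [1], and the shape assumptions of [7] are not needed for existence. Condition (H1) turns out to be necessary and sufficient for a wave of *positive* speed. The three displayed bounds in (a) depend neither on $\tau$ nor on the values of $f$ outside $[\theta,1]$.

For uniqueness we use the following assumption.

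**(U)** For some $\beta\in(\theta,1)$, the function $f$ is nondecreasing on $[0,\beta]$ and nonincreasing on $[\beta,M]$, and $f(M)>\beta$. Also, $F$ is nonincreasing on $[0,\delta]$ for some $\delta>0$.

The last condition holds if $f$ is $C^1$ and $f'(0)<1$.

**Theorem 2.** *Assume* (B), (U) *and $I>0$. For every $\tau>0$ there is exactly one bistable wave $(c(\tau),U)$, up to translation. The function $c(\tau)$ is strictly decreasing and $\tau c(\tau)$ is strictly increasing.*

Uniqueness holds among all bistable waves: nothing is assumed about their monotonicity, their convergence at $+\infty$, or the sign of their speed. There is no restriction on the slope of $f$ at $1$. The inequality $f(M)>\beta$ is the one used in [1, Section 5.3] to obtain waves that converge to periodic wave trains.

**Example.** After rescaling $u$, the standard birth function $f(u)=pu^2e^{-u}$ satisfies (B) for every $p>e$, so Theorem 1 covers the whole bistable range. In the unscaled variable, for $p>e^2/2$, we have $\beta=2$, $M=4p/e^2$, $\theta>1/p$ and $I>0$. Condition (H2) fails for all $p\ge20$, because then $pf(M)=\frac{e^4}{16}M^4e^{-M}<1$. Theorem 2 applies, for instance, when $e^2/2<p\le e^2$.

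I do not treat stability, or uniqueness outside the hypotheses of Theorem 2.

### Method

Existence is proved by shooting in $c$. Without (H2), the obstacle is that a profile might come back down and touch $\theta$ tangentially. Two incompatible estimates exclude this. A profile can stop rising only if $\int_\theta^1f$ is large in terms of $c$ and $h$ (Lemma 2). It can descend to $\theta$ and recover only if the same integral is small (Lemma 4).

Uniqueness combines the sliding and reflection ideas of Berestycki and Nirenberg [2], used where $f$ increases, with a forward comparison, used where $f$ decreases. The substitution $1-U(-x)$ for negative speeds is taken from [7].

We use the following elementary bound without further comment. By the mean value theorem, $|U'(x)|$ is at most a constant times the supremum of $|U|+|U''-cU'|$ on $[x,x+1]$, uniformly for bounded $c$.

## 2. Estimates for positive speeds

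In this section and in Proposition 7 we work in a slightly larger class, which will cover the reflected problem.

**(B′)** The function $f:\mathbb R\to\mathbb R$ is continuous and vanishes on $(-\infty,0]$. The function $F$ has the signs stated in (B), and $f\ge0$ on $[\theta,\infty)$.

Fix $c>0$ and $h>0$. Let $\nu$ be the unique positive solution of
$$\nu=c+\int_0^he^{-\nu t}dt,\qquad\text{equivalently}\qquad \nu^2-c\nu=1-e^{-\nu h}.\tag{3}$$
It depends continuously on $(c,h)$, and $c<\nu<c+h$.

An *orbit* is a function $U\in C^1(\mathbb R)$ of one of two kinds:

* **(O1)** $U$ is a positive solution of (2) on $\mathbb R$ with $U(-\infty)=0$.
* **(O2)** For some $\varepsilon\in(0,\theta)$ and some starting point $\xi$, we have $U(x)=\varepsilon e^{\nu(x-\xi)}$ for $x\le\xi$, and $U$ solves (2) on $(\xi,\infty)$.

In both cases $U'(-\infty)=0$.

**Lemma 1.** *Every orbit reaches $\theta$. Translate it so that this first happens at $x=0$. Then on $(-\infty,h]$ we have $U'\ge\nu U>0$, and $U'$ is strictly increasing.*

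*Proof.* Let $X=\sup\{x: 0<U<\theta\text{ on }(-\infty,x]\}$. On $(-\infty,X+h)$, except possibly at $\xi$,
$$U''\ge cU'+U-U(\cdot-h).\tag{4}$$
Put $q=U'-\nu U$. By (3) and (4),
$$q'(x)+(\nu-c)q(x)\ge e^{-\nu h}U(x)-U(x-h)=\int_0^he^{-\nu t}q(x-h+t)\,dt .$$
Hence
$$q'(x)\ge\int_0^he^{-\nu t}\,[q(x-h+t)-q(x)]\,dt .$$
Suppose $q$ takes some negative value on $(-\infty,X+h)$. Since $q(-\infty)=0$, there is a first point where it takes that value, and this point is not $\xi$. There the left side is nonpositive and the right side is positive, a contradiction.

So $e^{-\nu x}U$ is nondecreasing on $(-\infty,X+h)$. Therefore $X<\infty$ and $U(X)=\theta$. Finally, (4) now gives $U''>0$. ∎

In Sections 2 and 3, orbits are always normalized as in Lemma 1. We say that an orbit *escapes* if $U'>0$ on $\mathbb R$ and $U(+\infty)=+\infty$.

**Lemma 2.** *If an orbit does not escape, then*
$$\nu^2\le2S(\theta),\qquad e^{\nu h}-1\le S(\theta).\tag{5}$$
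*If in addition it is of kind* (O1), *then $I>0$.*

*Proof.* Let $p=U'$. Let $\sigma\in(h,\infty]$ be the first zero of $p$, with $\sigma=\infty$ if there is none. At every $x<\sigma$ where (2) holds,
$$p'(x)=cp(x)+U(x)-U(x-h)-F(U(x-h))>-F(U(x-h)).\tag{6}$$
If $U(x_1-h)\ge1$ for some $x_1<\sigma$, then $p$ increases on $[x_1,\sigma)$ and $U$ escapes. Hence
$$\theta<U(x-h)<1\quad\text{for }h<x<\sigma .$$
In particular $\liminf_{x\uparrow\sigma}p(x)=0$, also when $\sigma=\infty$.

Define $r=p$ on $(-\infty,h]$, and
$$r(x)=p(h)-\int_h^xF(U(y-h))\,dy\qquad(h\le x<\sigma).$$
By (6), $r\le p$. The function $r$ increases strictly up to $h$ and then decreases strictly. So there is $b\in(h,\sigma]$ with $r>0$ on $(-\infty,b)$ and $r(b-)=0$.

For $0<s<p(h)$, let $a_s<h<b_s$ be the two points where $r=s$. The substitution $s=r(x)$ gives
$$\theta^2S(\theta)\ge\int_\theta^1F\ge\int_h^bF(U(x-h))\,p(x-h)\,dx\ge\int_0^{p(h)}r(b_s-h)\,ds.\tag{7}$$
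Since $0<b_s-h<b_s$, we have $r(b_s-h)\ge\min\{p(0),s\}$. Thus $\theta^2S(\theta)\ge p(0)^2/2\ge\nu^2\theta^2/2$, which is the first inequality in (5).

For the second, note that $U(h)\ge\theta e^{\nu h}$. If $U(h)\le1$, then
$$\theta^2S(\theta)\ge\theta(1-\theta)\ge\theta^2(e^{\nu h}-1).$$
If $U(h)>1$, then $b_s-h<h$, so $r(b_s-h)\ge p(0)$. By (7), Lemma 1 and (3),
$$\theta^2S(\theta)\ge p(0)p(h)\ge\theta^2\nu^2e^{\nu h}\ge\theta^2(e^{\nu h}-1).$$

For an orbit of kind (O1), inequality (6) holds on all of $(-\infty,h]$. Hence
$$\int_0^\theta F=\int_{-\infty}^hF(U(x-h))\,p(x-h)\,dx>-\int_{-\infty}^hp'(x)p(x-h)\,dx=-\int_0^{p(h)}r(a_s-h)\,ds .$$
Since $a_s-h<b_s-h<b_s$, we have $r(b_s-h)\ge\min\{r(a_s-h),s\}=r(a_s-h)$. Adding the lower bound for $\int_\theta^1F$ in (7) gives $I>0$. ∎

Now let
$$\lambda=\frac{c+\sqrt{c^2+4}}2,\qquad E(x)=\frac{e^{\lambda x}-e^{-x/\lambda}}{\lambda+1/\lambda},\qquad \Gamma=\int_0^hE .$$
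Then $E''=cE'+E$, $E(0)=0$ and $E'(0)=1$. Also $E'>0$ and $E'>\lambda E$ on $\mathbb R$, and $E(-t)=-e^{-ct}E(t)$. A solution of $y''=cy'+y-g$ satisfies
$$y(x)=y(0)\Big(1+\int_0^xE\Big)+y'(0)E(x)-\int_0^xE(x-z)g(z)\,dz.\tag{8}$$

**Lemma 3.** $\Gamma\le\frac23(e^{\nu h}-1)$.

*Proof.* By (3), formula (8) applies to $y=e^{\nu x}$ with $g=e^{\nu(x-h)}$. At $x=h$ it gives
$$e^{\nu h}-1=\Gamma+\nu E(h)-\int_0^hE(t)e^{-\nu t}dt .$$
The function $E$ is convex on $[0,h]$, so $E(t)\le E(h)t/h$. By Chebyshev's integral inequality and (3), the last integral is at most
$$\tfrac12E(h)\int_0^he^{-\nu t}dt\le\tfrac12\nu E(h).$$
Next, (3) gives $\nu<\lambda$, so $E(h-t)\le e^{-\nu t}E(h)$ for $0\le t\le h$. Integrating gives $\Gamma\le\nu E(h)$. Altogether,
$$e^{\nu h}-1\ge\Gamma+\tfrac12\nu E(h)\ge\tfrac32\Gamma .\qquad∎$$

**Lemma 4.** *Let $m\in[\theta,1)$ and $0<\ell\le h$. Suppose that $V$ solves* (2) *on $[-\ell,h]$, that $V\ge\theta$ on $[-\ell-h,0]$, and that*
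$$V(-\ell)=1,\qquad V(0)=m,\qquad V'(0)=0,\qquad V(h)\ge m .$$
*Then $S(m)\le\Gamma$.*

*Proof.* Use (8) with $g=f(V(\cdot-h))$, which is nonnegative on $[-\ell,h]$. Differentiating (8), we get for $0\le t\le\ell$
$$V'(-t)=mE(-t)+\int_{-t}^0E'(-t-z)g(z)\,dz\ge mE(-t)\ge-mE(t).$$
Evaluating (8) at $h$ and using $V(h)\ge m$, we get
$$\int_0^hE(t)f(V(-t))\,dt\le m\Gamma .$$
Therefore
$$\int_m^1f=\int_0^\ell\big(-V'(-t)\big)f(V(-t))\,dt\le m\int_0^hE(t)f(V(-t))\,dt\le m^2\Gamma .\qquad∎$$

The next proposition replaces hypothesis (H2).

**Proposition 5.** *Let $U$ be an orbit with $U\ge\theta$ on $[0,\infty)$. Then $U>\theta$ on $(0,\infty)$. If $U$ is bounded, then $\liminf_{+\infty}U\ge m_*$. If $U\le1$, then $U(+\infty)=1$.*

*Proof.* We may assume that $U$ does not escape. Lemmas 2 and 3 give $\Gamma\le\frac23S(\theta)=S(m_*)$. So whenever Lemma 4 applies, it yields $m\ge m_*$.

Suppose that $U$ returns to $\theta$, for the first time at $x_1$. Then $x_1>h$ and $U'(x_1)=0\le U''(x_1)$. By (2),
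$$f(U(x_1-h))\le\theta<U(x_1-h),$$
so $U(x_1-h)>1$. Let $x_1-\ell$ be the last point before $x_1$ where $U=1$. Then $0<\ell<h$ and $U'(x_1-\ell)\le0$, so $x_1-\ell>h$ by Lemma 1. Lemma 4 applies to $U(x_1+\cdot)$ with $m=\theta<m_*$, a contradiction.

Now let $U$ be bounded, and suppose that $m:=\liminf_{+\infty}U<1$. Take $x_n\to\infty$ with $U(x_n)\to m$. A subsequence of $U(x_n+\cdot)$ converges in $C^2_{\rm loc}$ to a solution $V\ge m$ of (2) on $\mathbb R$ with $V(0)=m$. Hence $V'(0)=0$ and $f(V(-h))\le m$. If $m>\theta$, this forces $V(-h)>1$.

If $m=\theta$, we choose $x_n$ to be running minima, as in [1, Section 3.3]. First, $U$ is not eventually nonincreasing. Otherwise $\theta<U(x)\le U(x-h)<1$ for large $x$, so $U''<0$ there by (2), and $U\to-\infty$.

For large $n$, let $y_n$ be the first point after $h$ where $U=\theta+1/n$. Then $y_n\to\infty$. Let $[y_n,x_n]$ be the maximal, possibly degenerate, interval starting at $y_n$ on which $U'\le0$. Then
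$$U'(x_n)=0\le U''(x_n),\qquad U(x_n)=\min_{[h,x_n]}U\in(\theta,1).$$
Thus $f(U(x_n-h))\le U(x_n)\le U(x_n-h)$, which forces $U(x_n-h)>1$.

In both cases $V(-h)\ge1$ and $\sup U>1$. Lemma 4 applies to $V$ and gives $m\ge m_*$. If $U\le1$, the assumption $m<1$ is contradictory, so $U(+\infty)=1$. ∎

## 3. Proof of Theorem 1

**Lemma 6.** *If $I>0$, there is no solution of $U''=-F(U)$ on $[0,\infty)$ with $U\ge U(0)=\theta$ and $\frac12U'^2+\int_0^UF=0$.*

*Proof.* The energy identity gives $U'(0)>0$. Since $I>0$, it also keeps $U$ away from $1$, so $\sup U<1$. Then $U$ is concave and bounded, so it increases to a limit in $(\theta,1)$. This limit must be a zero of $F$, which is impossible. ∎

**Proposition 7.** *Assume* (B′) *and $I>0$. For every $\tau>0$ there are $c>0$ and an orbit $U$ of kind* (O1), *with $h=c\tau$, such that $U<M$ on $\mathbb R$ and $U\ge\theta$ on $[0,\infty)$.*

*Proof.* For $c>0$ and $\varepsilon\in(0,\theta)$, let $U_{c,\varepsilon}$ be the normalized orbit of kind (O2) with $h=c\tau$. It exists globally and is unique by the method of steps: on successive intervals of length $h$, equation (2) is a linear ODE with known forcing.

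Since $|f(u)|\le \mathrm{const}+|u|$, Gronwall's inequality gives local bounds. Together with uniqueness and the Arzelà–Ascoli theorem, these show that $c\mapsto U_{c,\varepsilon}$ is continuous into $C^1_{\rm loc}$. The normalization preserves continuity because the first crossing of $\theta$ is transversal. Hence
$$\mathcal C_\varepsilon=\{c>0:\ U_{c,\varepsilon}\ge\theta\text{ on }[0,\infty)\}$$
is closed in $(0,\infty)$. By Lemma 2, it contains every $c>\sqrt{2S(\theta)}$.

*Step 1: there is $\eta>0$ such that $\mathcal C_\varepsilon\cap(0,\eta]=\emptyset$ for all $\varepsilon\le\eta$.*

Otherwise there are $c_n,\varepsilon_n\to0$ with $c_n\in\mathcal C_{\varepsilon_n}$. Write $U_n$, $\xi_n$, $h_n$, $\nu_n$ for the corresponding objects, and put $P_n=U_n'(0)=\max_{(-\infty,0]}U_n'$.

On $(\xi_n,0]$ we have $U_n''\le c_nP_n+K$, where $K=\theta+\max_{[0,\theta]}|f|$. Multiplying by $U_n'$ and integrating gives
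$$P_n^2\le(\nu_n\varepsilon_n)^2+2\theta(c_nP_n+K).$$
So $(P_n)$ is bounded. On $(\xi_n,0]$, the energy $H_n=\frac12U_n'^2+\int_0^{U_n}F$ satisfies
$$H_n'=U_n'\,\big[c_nU_n'+f(U_n)-f(U_n(\cdot-h_n))\big].$$
The bracket tends to $0$ uniformly there, because $0\le U_n-U_n(\cdot-h_n)\le h_nP_n$. Also $H_n(\xi_n)\to0$ and $\int_{\xi_n}^0|U_n'|\le\theta$. Hence $H_n(0)\to0$.

By Gronwall's inequality, $(U_n)$ is bounded in $C^2([0,R])$ for each $R$. A subsequential limit contradicts Lemma 6.

*Step 2: for $\varepsilon\le\eta$ and $c_\varepsilon:=\min\mathcal C_\varepsilon$, we have $U_{c_\varepsilon,\varepsilon}\le M$.*

Suppose that an orbit satisfies, at some $x_1>0$,
$$U'(x_1)>0,\qquad U(x_1)>1,\qquad U(x_1)>\max_{[x_1-h,x_1]}f(U).\tag{9}$$
Then $U'>0$ on $[x_1,\infty)$. Indeed, as long as $U'>0$ on $[x_1,x)$, we have $U(x)>f(U(x-h))$. This follows from (9) if $x-h\le x_1$, and from $f(u)<u$ for $u>1$ otherwise. So $U''>0$ and $U'$ cannot vanish.

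Now let $U=U_{c_\varepsilon,\varepsilon}$. Suppose it takes a value $M'>M$, for the first time at $x_2$. Since $\max_{[0,M']}f<M'$, we have $U'(x_2)\ge0$ and $U''(x_2)>0$. So (9) holds at some $x_1$ slightly larger than $x_2$.

By Proposition 5, $U>\theta$ on $(0,x_1]$, and we know that $U'(0)>0$. Thus for all $c$ near $c_\varepsilon$, the orbit $U_{c,\varepsilon}$ is at least $\theta$ on $[0,x_1]$ and satisfies (9). All these $c$ belong to $\mathcal C_\varepsilon$, contradicting minimality.

*Step 3: the limit $\varepsilon\to0$.*

Along a subsequence, $c_\varepsilon\to c\in[\eta,\sqrt{2S(\theta)}]$, the starting points tend to some $\xi\in[-\infty,0]$, and $U_{c_\varepsilon,\varepsilon}\to U$ in $C^1_{\rm loc}$. The limit solves (2) on $(\xi,\infty)$, and it vanishes on $(-\infty,\xi]$ if $\xi$ is finite. On $(-\infty,0]$ it is nondecreasing, with $0\le U\le\theta e^{\nu x}$. On $[0,\infty)$ we have $\theta\le U\le M$.

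If $U$ vanished on a half-line $(-\infty,x_1]$ with $x_1\ge\xi$, the method of steps would give $U\equiv0$. Hence $\xi=-\infty$ and $U>0$, so $U$ is a normalized orbit of kind (O1).

Finally, $w=M-U\ge0$ satisfies $-w''+cw'+w\ge0$ and $w\not\equiv0$. So $w>0$ by the strong maximum principle. ∎

**Proof of Theorem 1.** Extend $f$ by $0$ to $(-\infty,0)$, so that (B′) holds.

*Case $I>0$.* Take the solution given by Proposition 7. Lemma 1, Lemma 2 and Proposition 5 give every assertion except the bound on $h=c\tau$. Put $s=\nu h$. By (3),
$$\nu\ge h\,\frac{1-e^{-s}}s\ge\frac h{1+s}.$$
So $h^2\le s(1+s)$. By (5), $h\le s+\frac12\le\frac12+\log(1+S(\theta))$.

*Case $I<0$.* Define $\tilde f(v)=1-f(1-v)$ on $[0,1]$, with $\tilde f=0$ to the left of this interval and $\tilde f=1$ to the right. Then $\tilde f$ satisfies (B′) with threshold $1-\theta$ and with integral $-I>0$ in place of $I$. Since $f\ge0$, we have $\max_{[0,1]}\tilde f=1$.

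Propositions 7 and 5 give a wave $(\tilde c,V)$ for $\tilde f$ with $\tilde c>0$, $0<V<1$ and $V(+\infty)=1$. It takes the value $1-\theta$ only at $0$, and it increases on $(-\infty,\tilde c\tau]$. Then $c=-\tilde c$ and $U(x)=1-V(-x)$ solve (2) and have the required properties.

*Case $I=0$.* The function $\Phi(u)=-2\int_0^uF$ satisfies $0<\Phi(u)\le u^2$ on $(0,1)$, and $\Phi(1)=0$. Take $c=0$ and solve $U'=\sqrt{\Phi(U)}$ with $U(0)=\theta$. If $U$ reaches $1$, continue it by the constant $1$. The bound $\Phi(u)\le u^2$ keeps $U$ positive, so $U$ is the required wave.

Finally, a bistable wave with $c>0$ is an orbit of kind (O1) that does not escape. By Lemma 2, it can exist only if $I>0$. ∎

## 4. Proof of Theorem 2

Assume (B) and (U). In this section $c$ and $h$ are independent real parameters in (2).

### 4.1. A first-order formulation

With $\lambda=(c+\sqrt{c^2+4})/2$ as before, define the probability density
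$$J(r)=\lambda^{-1}e^{-(r-h)/\lambda}\,\mathbf 1_{r>h}.$$
For bounded continuous $g$, the function $G=J*g$ is the unique bounded solution of $G+\lambda G'=g(\cdot-h)$. Since $\lambda-1/\lambda=c$, every bounded positive solution of (2) satisfies
$$U-U'/\lambda=J*f(U).\tag{10}$$
Solving (10) for $U$ shows that $U$ is the convolution of $f(U)$ with a probability density. Hence $\sup U\le\sup f(U)$, which gives $U\le M$. For the same reason,
$$\liminf_{+\infty}U\ge\liminf_{+\infty}f(U).\tag{11}$$

Write $w^\flat=\min\{w,\beta\}$. Call $w$ *quasi-concave* if $w(y)\ge\min\{w(x),w(z)\}$ whenever $x<y<z$. We need the following form of the classical variation-diminishing property of the exponential kernel.

**(V)** *Let $V:\mathbb R\to[0,M]$ be continuous and let $G=J*f(V)$. If $V^\flat$ is nondecreasing, so is $G^\flat$. If $V^\flat$ is quasi-concave, so is $G^\flat$.*

To prove this, put $g=f(V(\cdot-h))$. By (U), $f(V)^\flat$ is a nondecreasing function of $V^\flat$, so $g^\flat$ inherits either property.

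Fix a level $\ell<\beta$. If $G(x)>\ell$, then $g>\ell$ somewhere to the left of $x$. For $x<y$, the value $G(y)$ is a weighted average of $G(x)$ and of the values of $g$ on $(x,y)$. So if $G(x)>\ell>G(y)$, then $g<\ell$ somewhere in $(x,y)$. The same holds with these inequalities reversed. Thus a failure of either property for $G^\flat$ produces the same failure for $g^\flat$. This proves (V).

### 4.2. A comparison lemma

Let $c_1\le c_2$ and $h_1\le h_2$, with $h_2>0$. Write $\lambda_i$, $J_i$ for the corresponding objects. Set
$$\rho=\frac{\lambda_1}{\lambda_2}\in(0,1],\qquad k=\frac1{\lambda_1}-\frac1{\lambda_2}\ge0,\qquad \mu=\rho\,\delta_{h_2-h_1}+(1-\rho)J_2(r+h_1)\,dr ,$$
where $\delta_a$ is the unit mass at $a$. Then $\mu$ is a probability measure on $[h_2-h_1,\infty)$ with finite mean. It equals $\delta_0$ only if $(c_1,h_1)=(c_2,h_2)$. The Laplace transform of $J_i$ is $e^{-h_iz}/(1+\lambda_iz)$, from which one checks that
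$$J_2=\mu*J_1 .$$

**Lemma 8.** *Let $L\in[0,\infty]$. Let $U$ be a bounded positive solution of* (2) *with parameters $(c_2,h_2)$. Suppose that $U(-\infty)=0$, that $U$ is nondecreasing on $(-\infty,0]$, and that $U<U(0)$ on $(-\infty,0)$.*

*Let $V\in C^1(\mathbb R)$ satisfy $0<V\le M$ and $V(0)=U(0)\le\beta$, with $V(0)=\beta$ if $L>0$. Put $G=J_1*f(V)$, and assume:*

*(i) $V-V'/\lambda_1\ge G$ on $\mathbb R$;*

*(ii) $V(x)\le V(y)$ and $G(x)\le G(y)$ whenever $x\le0$ and $x\le y\le L$.*

*Then $W=U-V$ is nonpositive on $(-\infty,0]$. For every finite $x\in[0,L]$,*
$$W(x)\ge0,\qquad \frac{W(x)}{\lambda_2}\ge\int_0^xW+\Sigma(x),\tag{12}$$
*where*
$$\Sigma(x)=k\,[V(x)-V(0)]+\int\!\!\int_0^r[G(x-s)-G(-s)]\,ds\,\mu(dr).$$
*Both brackets in $\Sigma$ are nonnegative. If $L=\infty$, then $(c_1,h_1)=(c_2,h_2)$ and $U=V$ on $[0,\infty)$.*

*Proof.* The brackets are nonnegative by (ii). For $t\ge0$ put $U_t=U(\cdot-t)$ and $W_t=U_t-V$. From (10) and (i),
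$$W_t'/\lambda_2-W_t\ \ge\ kV'+(G-\mu*G)+J_2*\big(f(V)-f(U_t)\big).\tag{13}$$
By (ii), the first two terms on the right are nonnegative on $(-\infty,0]$.

*The left half-line.* Suppose that $\sup_{(-\infty,0]}W_t>0$. Since $W_t(0)\le0$ and $\limsup_{-\infty}W_t\le0$, this supremum is attained at some $y<0$. We claim that $U_t(y)>\delta$, where $\delta$ is the constant in (U).

If not, then on $(-\infty,y]$ we have $U_t\le\delta$ and $V\le\beta$. Assumption (U) then gives $f(U_t)-f(V)\le W_t^+$ there. So (13) yields
$$W_t(y)\le (J_2*W_t^+)(y)<W_t(y),$$
where the last inequality is strict because $W_t^+(-\infty)=0$. This contradiction proves the claim.

Consequently $W_t\le0$ on $(-\infty,0]$ for large $t$. Let $t_*\ge0$ be the least $t$ with this property, and suppose that $t_*>0$. By the claim, the maximum points of $W_t$ stay bounded as $t\uparrow t_*$. So $W_{t_*}(y)=0$ for some $y\le0$.

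On $(-\infty,0]$ we have $U_{t_*}\le V\le\beta$. Hence (13) shows that $e^{-\lambda_2x}W_{t_*}$ is nondecreasing there. This gives $W_{t_*}(0)\ge0$, contradicting $U(-t_*)<U(0)$. Thus $t_*=0$.

*The interval $[0,L]$.* Suppose that $W\ge0$ on $[0,X]$ for some $X\in[0,L)$. This holds for $X=0$. We have $U\le V\le\beta$ on $(-\infty,0]$, and $\beta\le V\le U\le M$ on $[0,X]$. Therefore
$$f(U)\le f(V)\quad\text{on all of }(-\infty,X].$$
Since $J_2$ is supported in $[h_2,\infty)$, the last term of (13), with $t=0$, is nonnegative up to $X+h_2$.

Integrate (13) from $0$ to $x\le\min\{X+h_2,L\}$, and use
$$\int_0^x[G(y)-G(y-r)]\,dy=\int_0^r[G(x-s)-G(-s)]\,ds .$$
This gives the second inequality in (12). In particular, $\Omega(x)=\int_0^xW$ satisfies $\Omega'\ge\lambda_2\Omega$ and $\Omega(0)=0$. So $\Omega\ge0$ and $W=\Omega'\ge0$ on this longer interval. Induction proves (12).

*The case $L=\infty$.* Since $W$ is bounded, $\Omega$ cannot grow exponentially. Hence $W\equiv0$ and $\Sigma\equiv0$ on $[0,\infty)$.

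On $(-\infty,0]$ we have $G\le V\le\beta$. On the other hand, $\liminf_{+\infty}G\ge f(M)>\beta$, because $\beta\le V\le M$ on $[0,\infty)$. If $\mu\ne\delta_0$, these two facts give $\Sigma(x)>0$ for large $x$. Thus $\mu=\delta_0$. ∎

The next lemma supplies functions $V$ that satisfy (i).

**Lemma 9.** *Let $Z$ be a bounded positive solution of* (2) *with parameters $(c_1,h_1)$, where $h_1\le0$. Suppose that $Z(0)\le\beta$ and $Z'>0$ on $(d,0)$, where $d<0$. Suppose also that either $d=-\infty$, or $Z'(d)=0$ and $d\le h_1$. Put $V(x)=Z(\max\{x,d\})$ and $G=J_1*f(V)$. Then*
$$R:=V-V'/\lambda_1-G$$
*is nonnegative and nonincreasing on $\mathbb R$.*

*Proof.* If $d=-\infty$, then $R=0$ by (10).

Otherwise $V\in C^1$ and $Z''(d)\ge0$, so $f(V(d-h_1))\le V(d)$. The function $f(V)$ is nondecreasing on $(-\infty,0]$, and $d-h_1\le0$. Hence on $(-\infty,d]$ the function $G$ is nondecreasing and at most $V(d)$. This proves the assertion on $(-\infty,d]$.

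On $(d,\infty)$ we have $x-h_1>d$. Equation (2) then gives $R+\lambda_1R'=0$, which proves the rest. ∎

### 4.3. The shape of solutions with positive speed

**Lemma 10.** *Let $c,h>0$, and let $U$ be a bounded positive solution of* (2) *with $U(-\infty)=0$. Then $U^\flat$ is nondecreasing and $U$ reaches $\beta$.*

*Proof.* We first prove the following statement.

**(S)** *If $U^\flat$ is nondecreasing on $(-\infty,x-h]$, $U(x)\le\beta$ and $U'(x)=0$, then $U''(x)<0$.*

Otherwise $f(U(x-h))\le U(x)\le\beta<f(M)$, so $U(x-h)<\beta$. Then $f(U)$ is nondecreasing on $(-\infty,x-h]$, with limit $0$ at $-\infty$. Thus $(J*f(U))(x)<U(x)$, contradicting (10). This proves (S).

Let $a=\sup\{x: U^\flat\text{ is nondecreasing on }(-\infty,x]\}$. By Lemma 1, $a>-\infty$. Suppose that $a<\infty$.

There are points arbitrarily close to $a$, on its right, where $U<\beta$ and $U'<0$. So $\gamma:=U(a)\le\beta$ and $U'(a)\le0$. Using (S) if $U'(a)=0$, we see that $U'<0$ on a maximal interval $(a,b)$. If $b<\infty$, then $U'(b)=0\le U''(b)$, and (S) gives $b>a+h$.

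Translate $U$ so that it first reaches $\gamma$ at $0$. Then $a\ge0$ and $U^\flat=\gamma$ on $[0,a]$. If $a>0$, then (S) shows that $U\not\equiv\gamma$ on $[0,a]$, and therefore $\gamma=\beta$.

We compare $U$ with its own reflection. The function $Z(x)=U(a-x)$ solves (2) with parameters $(c_1,h_1)=(-c,-h)$. Apply Lemma 9 with $d=a-b$ to obtain $V$, $G$ and $R$. The function $V^\flat$ is nondecreasing on $(-\infty,a]$ and nonincreasing on $[a,\infty)$. So $G^\flat$ is quasi-concave by (V).

We have $V(a)=\gamma$ and $V'(a)=-U'(0)\le0$. For $x\le0$ it follows that
$$G(x)\le\gamma-R(x)\le\gamma-R(a)\le G^\flat(a).$$
Quasi-concavity now gives $G(y)\ge G(x)$ for $x\le y\le a$. Thus Lemma 8 applies with $(c_2,h_2)=(c,h)$ and $L=a$. Here $k>0$, and $\mu$ is supported in $[2h,\infty)$.

If $a>0$, then $W(a)=0$. So (12) forces $W\equiv0$ on $[0,a]$, and then $\Sigma\equiv0$ there. Hence $U=V\equiv\gamma$ on $[0,a]$, which was excluded above.

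If $a=0$, then $U'(0)=0$. Using $U\le V\le\beta$ and $G\le V$ on $(-\infty,0]$, we get
$$\gamma=(J_2*f(U))(0)\le(J_2*f(V))(0)=(\mu*G)(0)\le(\mu*V)(0)<\gamma ,$$
again a contradiction.

So $U^\flat$ is nondecreasing on $\mathbb R$. If $U<\beta$ everywhere, then by Lemma 1 it increases to a limit in $(\theta,\beta]$. This limit would be a zero of $F$, which is impossible. ∎

### 4.4. End of the proof

*Positive speeds.* Let $U_1$ and $U_2$ be solutions as in Lemma 10, with parameters $0<c_1\le c_2$ and $0<h_1\le h_2$. Translate both so that they first reach $\beta$ at $0$.

Apply Lemma 8 with $U=U_2$, $V=U_1$ and $L=\infty$. Condition (i) holds with equality. Condition (ii) holds because $V^\flat$ and $G^\flat$ are nondecreasing, by Lemma 10 and (V), and because $G\le V\le\beta$ on $(-\infty,0]$. We conclude that
$$(c_1,h_1)=(c_2,h_2).\tag{14}$$
We also get $U_2\le U_1$ on $(-\infty,0]$ and $U_2=U_1$ on $[0,\infty)$. Exchanging the two solutions gives $U_1\equiv U_2$.

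For fixed $\tau$, any two pairs $(c,c\tau)$ are ordered. So the wave of Theorem 1 is the only one with positive speed, up to translation.

*Nonpositive speeds.* Suppose that $(c_1,Z)$ is a bistable wave with $c_1\le0$, and put $h_1=c_1\tau$. Let $m=\liminf_{+\infty}Z>\theta$. By (11), $m\ge\min_{[m,M]}f$. If $m\le\beta$, this minimum equals $\min\{f(m),f(M)\}>m$. Hence $m>\beta$.

Translate $Z$ so that $0$ is the last point where $Z=\beta$. If $Z'(0)=0$, then $Z''(0)=\beta-f(Z(-h_1))<0$, which is impossible because $Z>\beta$ on $(0,\infty)$. So $Z'>0$ on a maximal interval $(d,0]$. If $d$ is finite, then $Z'(d)=0\le Z''(d)$. This gives $f(Z(d-h_1))\le Z(d)<\beta$, and hence $d-h_1<0$.

Lemma 9 therefore gives a function $V$ satisfying (i). Since $V^\flat$ is nondecreasing, (ii) holds with $L=\infty$, as before. Apply Lemma 8 with $(c_2,U)$ equal to the wave of Theorem 1, translated so that it first reaches $\beta$ at $0$. We get $c_1=c_2>0$, a contradiction. This proves uniqueness.

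*Dependence on the delay.* Let $\tau<\tau'$, and write $c=c(\tau)$ and $c'=c(\tau')$. The pairs $(c,c\tau)$ and $(c',c'\tau')$ are distinct. By (14) they cannot be ordered, so
$$(c-c')(c\tau-c'\tau')<0 .$$
If $c<c'$, both factors would be negative. Hence $c>c'$ and $c\tau<c'\tau'$. ∎

## References

[1] M. Alfaro, A. Ducrot, T. Giletti, *Travelling waves for a non-monotone bistable equation with delay: existence and oscillations*, Proc. London Math. Soc. 116 (2018); arXiv:1701.06394.

[2] H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991), 1–37.

[3] J. Fang, X.-Q. Zhao, *Bistable traveling waves for monotone semiflows with applications*, J. Eur. Math. Soc. 17 (2015), 2243–2288.

[4] Q. Griette, F. Herrera, H. Kang, *Bistable wavefronts in the Gurtin–MacCamy population model*, arXiv:2609.15853 (2026).

[5] K. W. Schaaf, *Asymptotic behavior and traveling wave solutions for parabolic functional differential equations*, Trans. Amer. Math. Soc. 302 (1987), 587–615.

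[6] H. L. Smith, X.-Q. Zhao, *Global asymptotic stability of traveling waves in delayed reaction-diffusion equations*, SIAM J. Math. Anal. 31 (2000), 514–534.

[7] S. Trofimchuk, V. Volpert, *Global continuation of monotone waves for bistable delayed equations with unimodal nonlinearities*, Nonlinearity 32 (2019); arXiv:1706.03403.
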